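\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}^2}
\newcommand\rpt{\mathbb{RP}^2}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\fg{\mathfrak{g}}
\newcommand\dev{\mathbf{dev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hol}{hol}

\begin{document}
\title[Convex projective $2$-orbifolds and traces]
{Convex $\rpt$-structures on $2$-orbifolds\\ and a sum of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi and Goldman that the convex
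real projective structures on a closed $2$-orbifold of negative Euler
characteristic form a cell of explicit dimension. On the deformation
space of a covering surface, a finite sum of traces is a proper function
with one critical point, invariant under the covering group. Its gradient
flow contracts the fixed set, which is the deformation space of the
orbifold. The argument treats all orbifolds at once and does not assume
the theorem for surfaces.
\end{abstract}
\maketitle

\section*{Introduction}

A \emph{$2$-orbifold} looks locally like the plane divided by a finite
group. A singular point is a \emph{mirror point} if its group is
generated by a reflection, a \emph{cone-point of order $n$} if its group
is generated by a rotation of order $n$, and a \emph{corner-reflector of
order $n$} if its group is dihedral of order $2n$. An
\emph{$\rpt$-structure} is an atlas of charts in the projective plane
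whose local groups and transition maps are projective. It is
\emph{convex} if it presents the orbifold as a quotient of a convex open
subset of an affine plane.

Throughout, $\Sigma$ is a closed connected $2$-orbifold with
$\chi(\Sigma)<0$. It may be nonorientable and may have mirrors. We write
$X_\Sigma$ for its underlying surface and $\cC(\Sigma)$ for its
deformation space of convex $\rpt$-structures. Our purpose is to reprove
the main theorem of \cite{CG05}.

\begin{thmA}[Choi--Goldman]
Suppose that $\Sigma$ has $k_c$ cone-points, $b_c$ of them of order two,
and $k_r$ corner-reflectors, $b_r$ of them of order two. Then
$\cC(\Sigma)$ is homeomorphic to $\bR^d$, where
\[ d=-8\chi(X_\Sigma)+(6k_c-2b_c)+(3k_r-b_r). \]
\end{thmA}

The case of surfaces is due to Goldman \cite{Go90}. Choi and Goldman,
following Thurston's treatment of hyperbolic structures \cite{Th}, cut
$\Sigma$ into elementary orbifolds of twelve types, find the deformation
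space of each, and follow it through the sewing operations.

There are also analytic proofs. Alessandrini, Lee and Schaffhauser
\cite{ALS} treat all split groups by an equivariant form of the
non-abelian Hodge correspondence, extending Hitchin \cite{Hi}. One can
instead take fixed points in the parametrization by conformal structures
and cubic differentials of Labourie \cite{La} and Loftin \cite{Lo}, which
rests on the theory of affine spheres. The proof given here has no list
of cases and solves no partial differential equation. It uses neither
Goldman's theorem nor the fact that Teichm\"uller space is a cell. Unlike
the earlier proofs, it does not produce coordinates.

Put $\Gamma=\pi_1(\Sigma)$ and
$G=\mathrm{SL}(3,\bR)\cong\mathrm{PGL}(3,\bR)$. A structure has a
holonomy representation $\Gamma\to G$, defined up to conjugation. The
second theorem of \cite{CG05} comes out of the same argument.

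\begin{thmB}[Choi--Goldman]
The holonomies of convex structures on $\Sigma$ form a connected component
$\cR_\Gamma$ of $\Hom(\Gamma,G)$. It contains the holonomies of hyperbolic
structures, and its elements are discrete and faithful. The holonomy map
$\hol\colon\cC(\Sigma)\to\cR_\Gamma/G$ is a homeomorphism.
\end{thmB}

\begin{corA}
The Hitchin--Teichm\"uller component $\cR_\Gamma/G$ is a cell of
dimension $d$.
\end{corA}

The idea is as follows. Write $\Sigma=S/F$, with $S$ a closed surface and
$F$ a finite group. As in \cite{ALS}, we identify $\cC(\Sigma)$ with the
fixed set of $F$ in the deformation space of $S$. Any two convex
structures on $S$ can be joined by a path along which all traces are
log-convex. A suitable $F$-invariant sum of traces is therefore a proper
function with a single critical point. Its gradient is tangent to the
fixed set, so its restriction to that set also has a single critical
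point. Hence the fixed set is a cell.

The model for this is the use of convex length functions in the Nielsen
realization problem by Kerckhoff \cite{Ke}, Wolpert \cite{Wo}, and
Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS}. Ishibashi \cite{Is}
has carried that method over to cluster manifolds. The closest earlier
work on our paths is by Gupta \cite{Gu}. Building on \cite{BG}, he proves
that length functions are convex in the Bonahon--Dreyer coordinates
\cite{BD} on Hitchin components, and the log-convexity of traces can be
extracted from his argument. We prove what we need directly, without the
Bonahon--Dreyer parametrization. The matrices we use are essentially those
of Fock and Goncharov \cite{FG}, and closed leaves are handled by one
linear equation, $Q=UQV$. The dimension count is the cohomological one of
Weil \cite{We} and Porti \cite{Po}. As far as we know, log-convexity has
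not been used before to prove Theorem~A.

\S\ref{sec:prelim} states the results that we quote.
\S\ref{sec:fixed} identifies $\cC(\Sigma)$ with the fixed set and proves
Theorem~B. \S\ref{sec:paths} constructs the paths.
\S\ref{sec:trace} studies the sum of traces and proves Theorem~A.

\section{Preliminaries on orbifolds and convex surfaces}
\label{sec:prelim}

We fix notation and state the three results on which the proof relies.
None of them gives global information about the deformation space, not
even its connectedness.

\subsection{Developing pairs}
The orbifold $\Sigma$ has a hyperbolic structure \cite{Th}. Fix one and
write $\Sigma=\bH/\Gamma$. By Selberg's lemma, $\Gamma$ has a torsion-free
normal subgroup $\pi$ of finite index, which we may take to preserve
orientation. Put $S=\bH/\pi$ and $F=\Gamma/\pi$.

A \emph{developing pair} $(\dev,\rho)$ for $\Sigma$ consists of a
homomorphism $\rho\colon\Gamma\to G$ and a $\rho$-equivariant immersion
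$\dev$ of the universal cover in $\rpt$. The pair is \emph{convex} if
$\dev$ is a diffeomorphism onto a convex subset of an affine plane. Pairs
are given the $C^1$ topology on compact sets. As in \cite[\S2]{CG05},
$\cC(\Sigma)$ is the space of convex pairs, divided by $G$ and by the
diffeomorphisms of $\bH$ that commute with $\Gamma$. (Such a
diffeomorphism is equivariantly isotopic to the identity, for instance by
the construction of \cite{EM}, so one may equally divide by isotopies.)

\begin{thm}[Ehresmann--Thurston; see {\cite[Theorem 1]{Ch}}]
\label{thm:ET}
For a closed $2$-orbifold of negative Euler characteristic, the map
$(\dev,\rho)\mapsto\rho$, from developing pairs to representations of its
fundamental group, is continuous and open.
\end{thm}

\subsection{Convex structures on the covering surface}
Let $\cR\subset\Hom(\pi,G)$ be the set of holonomies of convex pairs
for $S$, and let $\fg$ be the Lie algebra of $G$.

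\begin{thm}\label{thm:known}
Let $(\dev,\rho)$ be a convex pair for $S$, with image $\Omega$.
\begin{itemize}
\item[(a)] $\Omega$ is bounded in some affine plane and strictly convex,
with $C^1$ boundary. There is a $\rho$-equivariant homeomorphism
$\xi\colon\partial\bH\to\partial\Omega$. For $\gamma\ne1$, the matrix
$\rho(\gamma)$ has three distinct positive eigenvalues, and $\xi$ sends
the repelling and attracting points of $\gamma$ to the eigenlines of the
least and the greatest.
\item[(b)] Convexity is an open condition on developing pairs for $S$,
and $\cR$ is open and closed in $\Hom(\pi,G)$.
\item[(c)] $\rho$ is irreducible. The set $\cR$ is a smooth manifold on
which $G$ acts freely and properly. The tangent space of $\cX=\cR/G$ at
$[\rho]$ is $H^1(\pi,\fg)$, where $\pi$ acts on $\fg$ through $\rho$.
\end{itemize}
\end{thm}

Part (a) goes back to Kuiper and Benz\'ecri; see \cite[\S3]{Go90} and
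\cite{Be}. In (b), openness is due to Koszul (see \cite[\S3]{Go90}) and
closedness is proved in \cite{CG93}; an account in all dimensions is
\cite{CT}. For (c), see \cite{Go84} and \cite[\S\S1--2]{Go90}.

By (a), $\partial\Omega$ is the closure of the set of attracting
eigenlines. So $\Omega$ is determined by $\rho$, and we denote it by
$\Omega_\rho$.

\subsection{Recognizing a cell}
\begin{thm}[Brown--Stallings; see {\cite[Lemma 3]{Mi}}]\label{thm:BS}
If every compact subset of a smooth manifold lies in an open set
diffeomorphic to $\bR^n$, then the manifold is diffeomorphic to $\bR^n$.
\end{thm}

\section{Convex orbifolds and fixed points}
\label{sec:fixed}

An element $g\in\Gamma$ acts on convex pairs for $S$ by replacing $\dev$
with $\dev\circ g^{-1}$ and $\rho$ with
$\gamma\mapsto\rho(g^{-1}\gamma g)$. This induces a smooth action of $F$
on $\cX$. In this section we identify its fixed set $\cM$ with
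$\cC(\Sigma)$.

\subsection{Extending representations}
Define
\[ \cR_\Gamma=\{\rho\in\Hom(\Gamma,G):\rho|_\pi\in\cR\}. \]
This set is open and closed by Theorem \ref{thm:known}(b). It contains the
representation $\rho_{\rm hyp}$ given by the Klein model of $\bH$.

\begin{lem}\label{lem:extend}
Restriction to $\pi$ induces a homeomorphism $\cR_\Gamma/G\to\cM$. Each
$\rho\in\cR_\Gamma$ makes $\Gamma$ act faithfully, properly and
cocompactly on $\Omega_\rho:=\Omega_{\rho|_\pi}$.
\end{lem}
\begin{proof}
The class of $\rho\in\cR$ lies in $\cM$ exactly when, for each
$g\in\Gamma$, some $\hat\rho(g)\in G$ satisfies
\[ \rho(g\gamma g^{-1})=\hat\rho(g)\rho(\gamma)\hat\rho(g)^{-1}
\qquad(\gamma\in\pi). \]
As $\cR\to\cX$ is a principal $G$-bundle, $\hat\rho(g)$ is then unique and
depends continuously on $\rho$. By uniqueness, $\hat\rho$ is a
homomorphism and is the only extension of $\rho$ to $\Gamma$. This proves
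the first assertion.

The group $\hat\rho(\Gamma)$ normalizes $\rho(\pi)$, so it preserves
$\Omega_\rho$. It acts properly and cocompactly because $\pi$ does. The
kernel of the action is a normal subgroup meeting $\pi$ trivially. It
therefore commutes with $\pi$, fixes $\partial\bH$ pointwise, and is
trivial.
\end{proof}

\subsection{The proof of Theorem B}
We use the fact that $\cM$ is connected. This is part of Proposition
\ref{prop:cell}, whose proof does not depend on the present subsection.

\begin{proof}[Proof of Theorem B]
Since $G$ and $\cM$ are connected, so is $\cR_\Gamma$. Thus $\cR_\Gamma$
is a component of $\Hom(\Gamma,G)$. Its elements are discrete and faithful
by Lemma \ref{lem:extend}.

A pair for $\Sigma$ is convex exactly when it is convex as a pair for $S$.
By Theorems \ref{thm:ET} and \ref{thm:known}(b), the map
$\hol\colon\cC(\Sigma)\to\cR_\Gamma/G$ is therefore continuous and open.
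Two convex pairs with the same holonomy $\rho$ have the same image
$\Omega_\rho$, so they differ by a diffeomorphism of $\bH$ commuting with
$\Gamma$. Hence $\hol$ is injective.

Say that $\rho,\rho'\in\cR_\Gamma$ have the same \emph{type} if some
diffeomorphism $\Omega_\rho\to\Omega_{\rho'}$ intertwines the two actions
of $\Gamma$. The openness just proved applies equally to the closed
orbifold $\Omega_\rho/\rho(\Gamma)$, which is also covered by $S$. It
shows that all representations near $\rho$ have the type of $\rho$. As
$\cR_\Gamma$ is connected, all its elements have the type of
$\rho_{\rm hyp}$. That is, each is the holonomy of a convex pair for
$\Sigma$, and $\hol$ is surjective.
\end{proof}

\section{Interpolating between convex structures}
\label{sec:paths}

This section concerns only the surface $S$. We describe a convex structure
by matrices with nonnegative entries, and pass from one structure to
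another by taking geometric means of the parameters.

A function $u\colon[0,1]\to[0,\infty)$ is \emph{log-convex} if
\[ u((1-s)a+sb)\le u(a)^{1-s}u(b)^s
\qquad(a,b\in[0,1],\ 0<s<1). \]
Examples are $0$ and the \emph{exponentials} $ce^{\lambda t}$ with $c>0$.
Log-convex functions are convex. They are closed under products, pointwise
limits and, by H\"older's inequality, sums.

\begin{prop}\label{prop:path}
Any two points of $\cX$ are joined by the image of a smooth path
$(\rho_t)_{t\in[0,1]}$ in $\cR$ such that $t\mapsto\tr\rho_t(\gamma)$ is
log-convex for every $\gamma\in\pi$.
\end{prop}

\subsection{A lamination}
Cut the hyperbolic surface $S$ into pairs of pants along oriented closed
geodesics. Cut each pair of pants into two ideal triangles along three
geodesics that spiral to its boundary curves; the direction of spiralling
at each curve can be prescribed \cite{Th}. Lift everything to $\bH$. We
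call the lifts of the closed geodesics \emph{walls}, the lifts of the
spiralling geodesics \emph{sides}, and the components of the complement of
the walls \emph{regions}. Choose the directions so that the sides
accumulating on a wall, from either half-plane, end at its initial point.

The walls are locally finite, and the sides are locally finite away from
the walls. The triangles of a region, joined across sides, form a tree. So
do the regions, joined across walls. The group $\pi$ acts freely on the
sides and on the triangles.

Write an oriented geodesic as the pair $e=(x,y)$ of its endpoints, and put
$\bar e=(y,x)$. Its \emph{arc} is the closed arc of $\partial\bH$ running
positively from $x$ to $y$. Write $e\succ e'$ if the arc of $e$ strictly
contains that of $e'$. Let $E$ be the set of oriented sides.

Exactly one triangle adjacent to $e=(x,y)\in E$ has its third vertex $z$
in the arc of $e$. Put $\sigma e=(z,x)$, so that $\sigma^2e=(y,z)$ and
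$\sigma^3e=e$. The passage from $e$ to $\overline{\sigma e}=(x,z)$ is a
\emph{turn of the first kind}, and the passage from $e$ to
$\overline{\sigma^2e}=(z,y)$ is a \emph{turn of the second kind}.

Choose one wall $(x,y)$ in each $\pi$-orbit. Let $\beta$ generate its
stabilizer, with $x$ repelling. Choose $b,b'\in E$ with initial point $x$
and $b\succ(x,y)\succ b'$. Then
\[ b\succ\beta b\succ(x,y)\succ\beta b'\succ b', \]
and both $\beta^kb$ and $\beta^kb'$ converge to the wall as $k\to\infty$.
No wall separates any two of these four sides except $(x,y)$, since
distinct walls have no common endpoint. So finitely many turns of the
first kind lead from $b$ to $\beta b$, and from $\beta b'$ to $b'$. We
call the pairs $(b,b')$ and their $\pi$-translates \emph{bridges}, and the
corresponding pairs $(\bar b',\bar b)$ \emph{reversed bridges}.

\begin{lem}\label{lem:chain}
For every $\gamma\ne1$ in $\pi$ there is a chain $e_0,\dots,e_n=\gamma e_0$
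in $E$ whose steps are turns, bridges or reversed bridges.
\end{lem}
\begin{proof}
We first find $e_0\in E$ with $e_0\succ\gamma e_0$. If the axis of
$\gamma$ is a wall, take $b$ or $\bar b$ for a bridge $(b,b')$ over it.
Otherwise the axis is neither a wall nor a side, so it crosses some side.
Orient that side so that its arc contains the attracting point of
$\gamma$.

A geodesic segment from $e_0$ to $\gamma e_0$ crosses finitely many walls.
Arbitrarily near each crossing, it meets both members of a bridge over
that wall. Remove a short subsegment of this kind around each crossing.
What remains meets finitely many sides, and passes from each to the next
by a turn.
\end{proof}

\subsection{Frames}
Let $A\subset G$ be the group of positive diagonal matrices. Put
\[ J=\begin{bmatrix}0&0&1\\0&-1&0\\1&0&0\end{bmatrix},
\qquad N^*=JN^{-1}J\quad(N\in G). \]
Then $J^2=I$, $(NN')^*=N'^*N^*$ and $A^*=A$. For $\tau>0$ define
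$L=L(\tau)\in G$ by the first formula below; the second follows.
\[ L=\tau^{-1/3}\begin{bmatrix}\tau&1+\tau&1\\0&1&1\\0&0&1\end{bmatrix},
\qquad
L^*=\tau^{-2/3}\begin{bmatrix}\tau&0&0\\ \tau&\tau&0\\ \tau&1+\tau&1
\end{bmatrix}. \]
Put $T=T(\tau)=LJ$. Multiplying out gives $T^2=L^*J=T^{-1}$, so $T^3=I$.

Fix $\rho\in\cR$, with boundary map $\xi$. Two opposite closed convex
cones in $\bR^3$ lie over $\overline{\Omega}_\rho$. Choose one, and let
$v_x$ denote a nonzero vector in it over $\xi(x)$. By strict convexity,
$\det(v_x,v_z,v_y)$ has constant sign on positively ordered triples
$(x,z,y)$. We choose the cone for which this sign is positive. It is
preserved by $\rho(\pi)$.

A \emph{frame} of $(x,y)$ is a matrix in $G$ whose first and third columns
are positive multiples of $v_x$ and $v_y$, and whose second column lies
over the intersection of the tangents to $\partial\Omega_\rho$ at $\xi(x)$
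and $\xi(y)$. The frames of $e$ form a coset $BA$, and those of $\bar e$
form the coset $BJA$. In the coordinates $X_1,X_2,X_3$ defined by a frame,
the two tangents are $X_3=0$ and $X_1=0$. By strict convexity,
\begin{equation}\label{eq:signs}
X_3(v_z)>0\quad(z\ne x),\qquad X_1(v_z)>0\quad(z\ne y).
\end{equation}

\begin{lem}\label{lem:triangle}
For each $e\in E$ there are a frame $B$ of $e$ and a number $\tau>0$ such
that $BT(\tau)$ and $BT(\tau)^2$ are frames of $\sigma e$ and
$\sigma^2e$.
\end{lem}
\begin{proof}
Let $e=(x,y)$ and $\sigma e=(z,x)$. In any frame of $e$ the vector $v_z$
has positive coordinates, by \eqref{eq:signs} and the choice of cone. So
there is a frame $B$ in which $v_z$ is proportional to $(1,1,1)$. The
tangent at $\xi(z)$ is defined by a linear form that is positive on $v_x$
and $v_y$ and vanishes on $v_z$. It is therefore
\[ X_1-(1+\tau)X_2+\tau X_3=0 \]
for some $\tau>0$. It meets the other two tangents at $[1+\tau,1,0]$ and
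$[0,\tau,1+\tau]$. Hence $BL$ and $BL^*$ are frames of $(x,z)$ and
$(z,y)$. Multiply on the right by $J$.
\end{proof}

Since $\pi$ acts freely on sides, we can choose a frame $B(e)$ of each
$e\in E$ so that $B(\gamma e)=\rho(\gamma)B(e)$ for $\gamma\in\pi$, and
\begin{equation}\label{eq:one}
B(\bar e)=B(e)J.
\end{equation}
Apply Lemma \ref{lem:triangle} to one triangle in each orbit. This gives
$\pi$-invariant families $D_e\in A$ and $\tau_e=\tau_{\sigma e}>0$ with
\begin{equation}\label{eq:two}
B(\sigma e)D_{\sigma e}=B(e)D_e\,T(\tau_e).
\end{equation}
Write $P(e,e')=B(e)^{-1}B(e')$. Equations \eqref{eq:one} and
\eqref{eq:two} imply $P(\bar e',\bar e)=P(e,e')^*$ and
\begin{equation}\label{eq:turn}
P(e,\overline{\sigma e})=D_e\,L(\tau_e)\,D_{\sigma e}^*,\qquad
P(e,\overline{\sigma^2e})=D_e\,L(\tau_e)^*D_{\sigma^2e}^*.
\end{equation}

For each chosen bridge $(b,b')$, with its generator $\beta$, put
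\[ U=P(b,\beta b),\qquad V=P(\beta b',b'),\qquad Q=P(b,b'). \]
Equivariance gives $P(\beta b,\beta b')=Q$, and so
\begin{equation}\label{eq:UQV}
Q=UQV.
\end{equation}
The four sides involved have the same initial point $x$. Thus $U$, $V$ and
$Q$ are upper triangular. Their first diagonal entries are positive, and
by \eqref{eq:signs} so are their last. As the determinants are $1$, their
diagonal parts lie in $A$. Let $\Delta$ be the diagonal part of $Q$, and
let $u_i$ and $v_i$ be the diagonal entries of $U$ and $V$. Then
\begin{equation}\label{eq:eigen}
u_iv_i=1,\qquad u_1<u_2<u_3.
\end{equation}
The equalities follow from \eqref{eq:UQV}. For the inequalities, note that
$U$ is the matrix of $\rho(\beta)$ in the frame $B(b)$. So $u_1$ is the
eigenvalue on $\xi(x)$. The invariant plane $X_3=0$ does not contain
$\xi(y)$, so $u_3$ is the eigenvalue on $\xi(y)$. These are the least and
the greatest by Theorem \ref{thm:known}(a).

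\subsection{Proof of Proposition \ref{prop:path}}
Take representatives in $\cR$ of the two given points, and carry out the
construction above for each. Label the results by $t=0$ and $t=1$. Extend
each $\tau_e$, and each diagonal entry of each $D_e$ and each $\Delta$, to
an exponential function of $t\in[0,1]$. The matrices remain in $A$.

\smallskip
\emph{The regions.} The triangles of a region form a tree, and
$J^2=T^3=I$. So for each $t$, equations \eqref{eq:one} and \eqref{eq:two}
have a solution $B_t$ with values in $G$ on the oriented sides of that
region, unique up to left multiplication by a constant. Thus $P_t(e,e')$
is well defined and $\pi$-invariant for $e,e'$ in a common region. In
particular $U_t$ and $V_t$ are defined. By \eqref{eq:turn} they are
products of upper triangular matrices with exponential diagonal entries.
Hence $u_i$ and $v_i$ are exponentials, and \eqref{eq:eigen}, which holds
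at $t=0,1$, holds for all $t\in[0,1]$.

\smallskip
\emph{The walls.} The map $N\mapsto U_tNV_t$ preserves the affine space of
upper triangular matrices with diagonal part $\Delta_t$. Its linear part
acts on the strictly upper triangular matrices with eigenvalues
$u_iv_j=u_i/u_j\in(0,1)$, for $i<j$. It therefore has a unique fixed point
$Q_t\in G$, which is smooth in $t$, and
\begin{equation}\label{eq:limit}
Q_t=\lim_{k\to\infty}U_t^k\,\Delta_t\,V_t^k.
\end{equation}
By \eqref{eq:UQV}, $Q_0$ and $Q_1$ are the original matrices. We now
require, for each chosen bridge,
\begin{equation}\label{eq:three}
B_t(\gamma b')=B_t(\gamma b)\,Q_t\qquad(\gamma\in\pi).
\end{equation}
The bridges over a given wall are $(\gamma\beta^kb,\gamma\beta^kb')$, for a
fixed $\gamma$ and $k\in\mathbb Z$. Since $Q_t=U_tQ_tV_t$, the conditions
for $k$ and $k+1$ are equivalent. So \eqref{eq:three} is a single
condition at each wall, and it determines the constant on either adjacent
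region from the constant on the other. The regions form a tree. Hence
\eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} have a solution
$B_t\colon E\to G$, unique up to left multiplication by a constant. If we
normalize it to be $I$ on one element of $E$, it is smooth in $t$.

\smallskip
\emph{The representations.} For $\gamma\in\pi$, the map
$e\mapsto B_t(\gamma e)$ is another solution. Thus
\[ B_t(\gamma e)=\rho_t(\gamma)B_t(e) \]
for a smooth path of homomorphisms $\rho_t\colon\pi\to G$. At $t=0,1$ the
original frames are solutions, so $[\rho_0]$ and $[\rho_1]$ are the given
points. The path stays in $\cR$ by Theorem \ref{thm:known}(b).

\smallskip
\emph{The traces.} Call a path $N_t$ in $G$ \emph{good} if all entries of
$N_t$ and of $N_t^*$ are log-convex. Good paths are closed under products,
under $*$, and under pointwise limits in $G$. The paths $D_e$, $\Delta$
and $L(\tau_e)$ are good, because all the entries concerned are zero or
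sums of exponentials. By \eqref{eq:turn}, the matrix $P_t$ of every turn
is good, and hence so are $U_t$ and $V_t$. By \eqref{eq:limit}, so are
$Q_t$ and $Q_t^*$, the matrices of bridges and reversed bridges. For
$\gamma\ne1$, take a chain as in Lemma \ref{lem:chain}. Then
\[ B_t(e_0)^{-1}\rho_t(\gamma)B_t(e_0)
   =P_t(e_0,e_1)\cdots P_t(e_{n-1},e_n) \]
is good, and its trace is log-convex. \qed

\section{A sum of traces and the proof of Theorem A}
\label{sec:trace}

We construct a proper $F$-invariant function on $\cX$ with only one
critical point, deduce that $\cM$ is a cell, and compute its dimension.

\subsection{The trace function}
Let $s_1,\dots,s_m$ be a generating set of $\pi$ closed under inversion,
and let $W$ be the set of words of length $1,\dots,18$ in the $s_i$. Let
$K\subset\Gamma$ be a set of coset representatives for $\pi$, with
$1\in K$. Define a smooth $F$-invariant function on $\cX$ by
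\[ f([\rho])=\sum_{g\in K}\ \sum_{w\in W}\tr\rho(gwg^{-1}). \]
Every term is positive, by Theorem \ref{thm:known}(a). The reason for the
number $18$ is the following fact.
\begin{itemize}
\item[($\dagger$)] In a real algebra of dimension at most $18$, every
nonempty word in given elements is a linear combination of words of length
$1,\dots,18$.
\end{itemize}
Indeed, the spans of the words of length $1,\dots,k$ increase strictly with
$k$ until they become constant.

The next lemma is proved by a rescaling argument familiar from invariant
theory.

\begin{lem}\label{lem:proper}
The function $f\colon\cX\to[0,\infty)$ is proper.
\end{lem}
\begin{proof}
Let $f([\rho_n])$ be bounded. Then $\tr\rho_n(w)$ is bounded for each
$w\in W$. Conjugate $\rho_n$ so that $r_n=\max_i\|\rho_n(s_i)\|$ is at most
twice its infimum over the conjugacy class. If $r_n$ has a bounded
subsequence, then a subsequence of $\rho_n$ converges, and the limit lies
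in the closed set $\cR$.

Otherwise $r_n\to\infty$, and we may assume that $\rho_n(s_i)/r_n$
converges to a matrix $Y_i$ for each $i$. By the choice of conjugates,
\begin{equation}\label{eq:half}
\max_i\|gY_ig^{-1}\|\ge\tfrac12\qquad(g\in G).
\end{equation}
Words of length $1,\dots,18$ in the $Y_i$ have trace zero. By
($\dagger$), the trace vanishes on the algebra spanned by all nonempty
words. This algebra contains the positive powers of its elements, so it
consists of nilpotent matrices. By Engel's theorem it is strictly upper
triangular in some basis. Conjugating further by diagonal matrices makes
all the $Y_i$ arbitrarily small, contrary to \eqref{eq:half}.
\end{proof}

\begin{lem}\label{lem:unique}
The function $f$ has at most one critical point.
\end{lem}
\begin{proof}
Join two critical points by a path $\rho_t$ as in Proposition
\ref{prop:path}. The convex function $f([\rho_t])$ has derivative zero at
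both ends, so it is constant. Its terms are convex, so each is affine. For
$w\in W$, the function $u(t)=\tr\rho_t(w)$ therefore satisfies
\[ \tfrac12\bigl(u(0)+u(1)\bigr)=u(\tfrac12)\le\sqrt{u(0)u(1)}, \]
which forces $u(0)=u(1)$. Apply ($\dagger$) to the elements
$(\rho_0(s_i),\rho_1(s_i))$ of $M_3(\bR)\times M_3(\bR)$. It shows that
$\rho_0$ and $\rho_1$ have the same character. Being irreducible, they are
conjugate in $\mathrm{GL}(3,\bR)=\bR^\times\times G$, and hence in $G$.
\end{proof}

\subsection{The fixed set is a cell}

\begin{prop}\label{prop:cell}
The set $\cM$ is a submanifold of $\cX$ diffeomorphic to a Euclidean
space. In particular, it is connected.
\end{prop}
\begin{proof}
Give $\cX$ an $F$-invariant Riemannian metric. The components of $\cM$ are
closed submanifolds, whose tangent vectors are the vectors fixed by $F$.
The set $\cM$ is nonempty, since it contains $[\rho_{\rm hyp}|_\pi]$.

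At points of $\cM$ the gradient of $f$ is fixed by $F$, hence tangent to
$\cM$. So every critical point of $h=f|_\cM$ is a critical point of $f$.
By Lemma \ref{lem:proper}, $h$ has a minimum on each component. By Lemma
\ref{lem:unique}, $\cM$ is connected and its minimum point $p$ is the only
critical point of $h$.

Let $\phi_s$ be the flow of $-\nabla h/(1+|\nabla h|^2)$ on $\cM$. It is
complete, because $h$ is proper and changes along it at rate at most $1$.
Let $O$ be a neighborhood of $p$ diffeomorphic to a Euclidean space. By
properness, $O$ contains $\{h\le h(p)+\epsilon\}$ for some $\epsilon>0$.
Let $C\subset\cM$ be compact. On the compact set
$\{h(p)+\epsilon\le h\le\max_Ch\}$, the flow decreases $h$ at a rate
bounded away from zero. Hence $C\subset\phi_{-s}(O)$ for large $s$, and
Theorem \ref{thm:BS} applies.
\end{proof}

\subsection{The dimension}

\begin{prop}\label{prop:dim}
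The dimension of $\cM$ is $d$.
\end{prop}
\begin{proof}
Let $\Gamma$ act on $\fg$ through $\rho_{\rm hyp}$. The tangent space of
$\cM$ at the corresponding point is $H^1(\pi,\fg)^F$. We have
$H^0(\pi,\fg)=0$ because $G$ acts freely on $\cR$. Then $H^2(\pi,\fg)=0$
by Poincar\'e duality and the Killing form.

Triangulate $X_\Sigma$ so that the cone-points and corner-reflectors are
vertices, and lift the triangulation to $\bH$. The $\pi$-equivariant
$\fg$-valued cochains compute $H^*(\pi,\fg)$. Since $F$ is finite, the
$\Gamma$-equivariant ones compute $H^*(\pi,\fg)^F$. A cell $c$ of
$X_\Sigma$ contributes to the latter complex the subspace of $\fg$ fixed
by the local group of $c$. Let $n_c$ be the dimension of this subspace.
Taking Euler characteristics gives
\[ \dim\cM=-\sum_c(-1)^{\dim c}\,n_c
 =-8\chi(X_\Sigma)+\sum_c(-1)^{\dim c}\,(8-n_c). \]
The number $n_c+1$ is the dimension of the algebra of matrices commuting
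with the local group. Its values are as follows.
\[
\begin{array}{l|c|c}
\text{local group}&\text{commuting algebra}&8-n_c\\ \hline
\text{trivial}&M_3(\bR)&0\\
\text{order two (reflection or rotation)}&\bR\times M_2(\bR)&4\\
\text{cyclic of order at least three}&\bR\times\mathbb C&6\\
\text{dihedral of order four}&\bR\times\bR\times\bR&6\\
\text{dihedral of order at least six}&\bR\times\bR&7
\end{array}
\]
The cone-points thus contribute $6k_c-2b_c$ to the last sum. Each boundary
circle of $X_\Sigma$ has as many vertices as edges. If $4$ is subtracted
from $8-n_c$ for all of these cells, the sum is unchanged and only the
corner-reflectors remain. Each contributes $3$, or $2$ if it has order
two. Their total is $3k_r-b_r$.
\end{proof}

\subsection{Proof of Theorem A}
By Theorem B and Lemma \ref{lem:extend}, there are homeomorphisms
\[ \cC(\Sigma)\cong\cR_\Gamma/G\cong\cM. \]
By Propositions \ref{prop:cell} and \ref{prop:dim}, $\cM$ is diffeomorphic
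to $\bR^d$. This proves Theorem~A and Corollary~A. \qed

\begin{rem}
Choi and Goldman also allow principal geodesic boundary, which their
induction requires. They show in \cite[\S3]{CG05} that turning the boundary
into mirrors does not change the deformation space. With that
correspondence, which we have neither used nor reproved, their formula for
orbifolds with boundary is Theorem~A for the resulting closed orbifold.
Each boundary component that is an interval acquires two corner-reflectors
of order two, and so adds $4$ to the dimension.
\end{rem}

\end{document}
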